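# Enrichment deloops twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forcey proved that the categories enriched over a $k$-fold monoidal category $V$ form a $(k-1)$-fold monoidal category $V\text{-Cat}$. He proposed that this is a form of delooping which can be iterated, and left open how the nerve of $V$ is related to the loop space of the nerve of $V\text{-Cat}$. This paper answers that question. Once the empty category is discarded, there is a natural map from the nerve of $V\text{-Cat}$ to the bar construction on the nerve of $V$. The delooping of any map from a $k$-fold loop space to an $E_k$-space occurs in this way. In particular, every $k$-fold loop space is the nerve of a $V$ for which enrichment is delooping. For $k\ge2$, the same $V$ makes the second enrichment a second delooping. The number two is sharp: the Hopf map obstructs a third delooping for every model of $\Omega^kS^k$, $k\ge3$. The main tool is a rectification theorem. It also shows that the theory of $\infty$-categories enriched in an arbitrary $E_k$-monoidal $\infty$-category is a localization of $V\text{-Cat}$ for some $V$.

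**Keywords.** Enriched categories, iterated monoidal categories, loop spaces, rectification

## 1 Introduction

Iterated monoidal categories are the categorical counterpart of iterated loop spaces. Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV] showed that the nerve of a $k$-fold monoidal category is an $E_k$-space. Fiedorowicz, Stelzer and Vogt [FSV] showed that every $E_k$-space arises this way. Forcey [F] found an operation that behaves like delooping: passing from $V$ to $V\text{-Cat}$ uses up exactly one product. He set the problem of relating the group completion of the nerve of $V$ to the loop space of the group completion of the nerve of $V\text{-Cat}$. He also asked for a comparison with the delooping of Baez and Dolan, which regards $V$ as a one-object bicategory.

The empty category is initial in $V\text{-Cat}$ and makes its nerve contractible, so it has to be removed. What remains, $V\text{-Cat}^+$, is connected and needs no group completion. There is then a natural map
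$$\beta\colon |V\text{-Cat}^+|\longrightarrow B|V|,$$
whose target is the nerve of the one-object bicategory. I prove three things about it.

First, $\beta$ can be the delooping of any map $H\to X$ of $E_k$-spaces with $H$ grouplike. So the nerve of $V$ does not determine that of $V\text{-Cat}^+$. Second, every $k$-fold loop space has a model for which $\beta$ is an equivalence at the first enrichment and, if $k\ge 2$, at the second. Third, no model of $\Omega^kS^k$ with $k\ge3$ has this property at the first three enrichments. Thus iterated enrichment can deloop every $k$-fold loop space all the way if and only if $k\le2$.

The models come from a rectification theorem for arbitrary $E_k$-monoidal $\infty$-categories. The closest earlier results I know are the following. Arakawa [A], extending work of Thomason and Mandell, presents every monoidal or symmetric monoidal $\infty$-category by an ordinary one with weak equivalences. Schlichtkrull and Solberg [SS] rectify $E_2$-spaces to commutative monoids in a braided category. Haugseng [H] rectifies the enriched $\infty$-categories of [GH] when the base is a suitable monoidal model category. None of these treats the nerve of $V\text{-Cat}$. Model categories cannot be used directly for that problem, since their nerves are contractible.

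Section 2 reviews enrichment and constructs $\beta$. Section 3 sets up multicategories, and Section 4 proves the rectification theorem. Section 5 treats the first two deloopings, and Section 6 the third. Section 6 depends only on Section 2.

## 2 Review of $k$-fold monoidal categories and enrichment

Fix $1\le k<\infty$. I write $|C|$ for the classifying space of a category, formed in a larger universe if $C$ is large. Except in Proposition 1, $V\text{-Cat}$ is regarded as an ordinary category. I freely use Quillen's Theorem A, and Thomason's theorem [T] that a Grothendieck construction models the homotopy colimit. Composites of arrows inside an enriched category are written in diagrammatic order.

**Definition 1.** A *$k$-fold monoidal category* has products $\otimes_1,\dots,\otimes_k$ with a common unit $I$, and for $i<j$ natural interchange morphisms
$$\eta^{ij}_{ABCD}\colon (A\otimes_jB)\otimes_i(C\otimes_jD)\to(A\otimes_iC)\otimes_j(B\otimes_iD).$$
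These satisfy the unit, associativity and hexagon axioms of [F, Section 3].

Associators can be removed by passing to the equivalent category of formal expressions in the objects, so I suppress them.

Strict $k$-fold monoidal categories are the algebras over an operad $M=M_k$. An object of $M(r)$ is an expression in $r$ variables, each used once. I call it a *shape*. Write $p|_T$ for the shape obtained from $p$ by setting the variables outside $T$ equal to $I$. The following facts are Theorems 3.6 and 3.14 of [BFSV].

- $M(r)$ is a poset, and $q\le p$ if and only if $q|_T\le p|_T$ for every two-element set $T$.
- The strict inequalities in $M(2)$ put $a\otimes_ib$ below both $a\otimes_jb$ and $b\otimes_ja$ whenever $i<j$.
- $|M|$ is equivalent to the little $k$-cubes operad. I use it as the model of $E_k$.

A $V$-category is enriched with respect to $\otimes_1$. By [F, Theorem 1], $V\text{-Cat}$ is $(k-1)$-fold monoidal. Its $i$th product takes the cartesian product of object sets and applies $\otimes_{i+1}$ to hom-objects. The full subcategory $V\text{-Cat}^+$ of nonempty $V$-categories is closed under these products. It is connected, since the unit maps to each of its objects. For $n\le k$ put
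$$V\text{-}n\text{-Cat}^+=(V\text{-}(n-1)\text{-Cat}^+)\text{-Cat}^+,\qquad V\text{-}0\text{-Cat}^+=V.$$

**Definition 2.** Let $S$ be a preordered set. A *$V$-category over $S$* is defined like a $V$-category with object set $S$, except that it has hom-objects $A(s,t)$ only for $s\le t$. Let $V\text{-Cat}_S$ be the category of these and their identity-on-objects functors. Let $\mathfrak BV$ be the category of all $V$-categories over weakly contractible preordered sets, with all functors over monotone maps.

Regard a set as a preorder in which any two elements are related. Then $V\text{-Cat}^+$ is a full subcategory of $\mathfrak BV$. Forcey's formulas make sense on $\mathfrak BV$, so the inclusion preserves all $k-1$ products and their interchanges.

Write $[m]$ for the ordered set $\{0<\dots<m\}$ and $\overline m$ for its underlying set. The *spine* of a $V$-category over either is the tuple $(A(i-1,i))_{1\le i\le m}$.

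**Lemma 1.** *For a monoidal category $V$ there is a natural equivalence $|\mathfrak BV|\simeq B|V|$. The inclusion therefore induces a natural map $\beta\colon|V\text{-Cat}^+|\to B|V|$. It is an equivalence if the spine functor $V\text{-Cat}_{\overline m}\to V^m$ is a weak equivalence for every $m\ge0$.*

*Proof.* The category $\mathfrak BV$ is fibred over weakly contractible preorders, and $V\text{-Cat}^+$ over nonempty sets. For the functors $[m]\mapsto[m]$ and $[m]\mapsto\overline m$ from $\Delta$ to these bases, the comma category over $S$ is the category of simplices of the nerve of $S$. This is contractible. So the inclusion induces the realization of the restriction maps
$$|V\text{-Cat}_{\overline m}|\to|V\text{-Cat}_{[m]}|.$$
The spine functor $V\text{-Cat}_{[m]}\to V^m$ has a left adjoint, which forms products of consecutive objects. Hence the target is the bar construction on $|V|$, as in [CCG]. The last assertion follows. ∎

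## 3 $k$-fold multicategories

**Definition 3.** A *$k$-fold multicategory* is a coloured symmetric operad $O$ in Cat, with a map to $M$ that is a discrete fibration on each category of operations. Maps are taken over $M$.

Thus every operation has a shape, and an operation of shape $p$ can be restricted to any shape $q\le p$. An $n$-fold multicategory is also a $k$-fold one when $n\le k$. The 1-fold multicategories are the usual planar ones.

A $k$-fold monoidal category $V$ has an underlying multicategory $UV$. Its operations of shape $p$ are the morphisms $p(v_1,\dots,v_r)\to v$. I call the operation given by the identity of $p(v_1,\dots,v_r)$ *tautological*. An *$O$-algebra* in $V$ is a map $O\to UV$, and these form a category $\mathrm{Alg}_O(V)$.

For a category $J$, let $O\otimes J$ have colours $(o,j)$ and operations $(\omega,(j_a\to j)_a)$. Then $\mathrm{Alg}_{O\otimes J}(V)=\mathrm{Fun}(J,\mathrm{Alg}_O(V))$. The multicategory $\mathrm{pt}$, with only one identity operation, has $\mathrm{Alg}_{\mathrm{pt}}(V)=V$. For a preorder $S$, the planar multicategory $O_S$ has colours the pairs $s\le t$ and one operation for each composable string. It has $\mathrm{Alg}_{O_S}(V)=V\text{-Cat}_S$.

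The functor $U$, on strict categories and strict functors, has a left adjoint $K=K_k$, a construction of the kind used in [B] and [FSV]. An object of $K(O)$ is an expression $p(o_1,\dots,o_r)$ whose *letters* are colours. A morphism $q(o'_1,\dots,o'_s)\to p(o_1,\dots,o_r)$ consists of

- a function $f$ on letters such that $q\le p(q|_{f^{-1}1},\dots,q|_{f^{-1}r})$;
- for each $a$, an operation $\omega_a$ of shape $q|_{f^{-1}a}$ from the letters in $f^{-1}a$ to $o_a$.

To compose, compose the operations and restrict them to the required shapes. Every morphism is a composite of interchanges followed by $p(\omega_1,\dots,\omega_r)$, which gives the adjunction.

Let $O^\otimes$ be the operadic nerve of $\mathrm{Sing}|O|$. It is an $\infty$-operad over $M^\otimes$. An $E_k$-monoidal $\infty$-category $\mathcal X$ is a cocartesian fibration of $\infty$-operads $\mathcal X^\otimes\to M^\otimes$. Write $\mathrm{Alg}_O(\mathcal X)$ for the $\infty$-category of operad maps $O^\otimes\to\mathcal X^\otimes$ over $M^\otimes$, and $(-)^\simeq$ for the maximal Kan complex. By Theorems 2.2.3.6 and 2.4.3.18 of [L2], this construction takes finite disjoint unions to products, and
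$$\mathrm{Alg}_{O\otimes J}(\mathcal X)\simeq\mathrm{Fun}(J,\mathrm{Alg}_O(\mathcal X)).$$

**Definition 4.** A *monoidal functor* $V\to\mathcal X$ is a $UV$-algebra in $\mathcal X$ that takes tautological operations to cocartesian edges.

By straightening over the 2-category of operators of $M$ [L1, Theorem 3.8.1], this is the same as a homotopy coherent map of $M$-algebras. In particular, monoidal functors from $V$ to an $E_k$-space $X$ are the same as $E_k$-maps $|V|\to X$.

Fix $\mathcal X$, and let $Y(O)$ be the Kan complex of monoidal functors $K(O)\to\mathcal X$. It is contravariant in all strict functors $K(O)\to K(O')$.

**Lemma 2.** *Restriction $Y(O)\to\mathrm{Alg}_O(\mathcal X)^\simeq$ is a trivial Kan fibration.*

*Proof.* The multicategory $O$ is the full part of $UK(O)$ on the one-letter objects. Restriction is therefore a Kan fibration.

Let $c=p(o_1,\dots,o_r)$, with tautological operation $t_c\colon(o_1,\dots,o_r)\to c$. The operations from colours $o'_1,\dots,o'_s$ of $O$ to $c$ form the poset of triples $(q,f,(\omega_a))$ described above. Composition with $t_c$ maps
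$$\coprod_f\prod_aO\big((o'_b)_{b\in f^{-1}a};o_a\big)$$
into this poset. Forgetting $q$ is left adjoint to this map, so the map is a homotopy equivalence. Hence $t_c$ is terminal in the $\infty$-category of active arrows from $O^\otimes$ to $c$.

By [L2, 3.1.3.2–3.1.3.4], the free $UK(O)$-algebra on an $O$-algebra exists when the diagrams indexed by these $\infty$-categories have operadic colimits, and it is characterized by having those colimits as its values. For a diagram with a terminal object, the operadic colimit is the cocartesian pushforward of the terminal value [L2, Section 3.1.1]. So restriction is an equivalence on the algebras that take every $t_c$ to a cocartesian edge.

These algebras are exactly the monoidal functors. Indeed, composing the tautological operation $(c_1,\dots,c_r)\to p(c_1,\dots,c_r)$ with the $t_{c_a}$ gives $t_{p(c_1,\dots,c_r)}$, and cocartesian edges can be cancelled. ∎

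## 4 Rectification

**Theorem 1.** *Let $\mathcal X$ be a small $E_k$-monoidal $\infty$-category. There are a strict $k$-fold monoidal category $V$ and a monoidal functor $\gamma\colon V\to\mathcal X$ with the following property. Let $O$ be any small $k$-fold multicategory, and let $w\mathrm{Alg}_O(V)$ be the subcategory of morphisms inverted by $\gamma$. Then*

(a) *$\mathrm{Alg}_O(V)\to\mathrm{Alg}_O(\mathcal X)$ is the $\infty$-categorical localization at these morphisms;*

(b) *$|w\mathrm{Alg}_O(V)|\to\mathrm{Alg}_O(\mathcal X)^\simeq$ is an equivalence.*

The category $V$ is large. A large $\mathcal X$ is handled by enlarging the universe.

**Example 1.** For $O=\mathrm{pt}$, the theorem says that $\mathcal X$ is an $E_k$-monoidal localization of $V$.

**Example 2.** For a set $S$, the $O_S$-algebras in $\mathcal X$ are the $\mathcal X$-enriched $\infty$-categories with object set $S$ [GH]. As $S$ varies they form a cartesian fibration over Set. Inverting its fully faithful and essentially surjective morphisms gives the $\infty$-category $\mathrm{Cat}^{\mathcal X}_\infty$ of Gepner and Haugseng; see [GH, Section 5] and [H, Section 1].

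Now argue as in [H]. The functor from $V\text{-Cat}$ to this fibration preserves cartesian morphisms and is a localization on each fibre. It is therefore a localization [Hi, Proposition 2.1.4]. Fully faithful morphisms are cartesian, so they lift to $V\text{-Cat}$ up to equivalence. Thus *$\mathrm{Cat}_\infty^{\mathcal X}$ is the localization of $V\text{-Cat}$ at the functors that become fully faithful and essentially surjective.* No colimits in $\mathcal X$ are needed.

*Proof of Theorem 1.* The category $V$ will be a monoidal Grothendieck construction [MV] over a category with finite coproducts.

*The index category.* Let $\mathcal D'$ be the category of triples $d=(O_d,\Lambda_d,y_d)$. Here $O_d$ is a small multicategory, $\Lambda_d$ is a small contractible Kan complex, and $y_d\colon\Lambda_d\to Y(O_d)$ is a map. Put $A_d=K(O_d)$. A morphism $d\to e$ consists of a strict functor $u\colon A_d\to A_e$ and a map $t\colon\Lambda_e\to\Lambda_d$ with $y_dt=u^*y_e$.

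Let $\mathcal D$ be the full subcategory on which $y_d$ is a Kan fibration. Replacing $y_d$ by its mapping path fibration gives a functor $r\colon\mathcal D'\to\mathcal D$ and a natural morphism $rd\to d$.

The category $\mathcal D$ has initial object $0=(\emptyset,Y(\emptyset),\mathrm{id})$. The coproduct of $d$ and $e$ has multicategory $O_d\sqcup O_e$ and Kan complex
$$(\Lambda_d\times\Lambda_e)\times_{Y(O_d)\times Y(O_e)}Y(O_d\sqcup O_e).$$
This is contractible, because $y_d\times y_e$ is a fibration and, by Lemma 2, the other map in the pullback is a weak equivalence. Passing to finite lists of objects, we may assume that coproducts in $\mathcal D$ are strictly associative and unital.

*The category $V$.* An object of $V$ is a pair $(d,a)$ with $d\in\mathcal D$ and $a\in A_d$. A morphism $(d,a)\to(e,b)$ consists of $u\colon d\to e$ and a morphism $ua\to b$ in $A_e$. Put
$$(d,a)\otimes_i(e,b)=(d\sqcup e,\ \iota a\otimes_i\iota'b),$$
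where $\iota,\iota'$ are the coproduct inclusions. The unit is $(0,I)$. An interchange consists of the shuffle isomorphism of a fourfold coproduct and the interchange in its fibre. The axioms hold because they hold in each $A_d$ and the transition functors are strict.

An operation of $UV$ from $(d_a,x_a)_a$ to $(d,x)$ thus consists of morphisms $u_a\colon d_a\to d$ and an operation of $UA_d$ from $(u_ax_a)_a$ to $x$.

*The functor $\gamma$.* Let $N_d$ be the multicategory with colours $(u\colon e\to d,\ a\in A_e)$, whose operations are those of $UV$ that commute with the maps to $d$. There is a forgetful map $N_d\to UV$. There is also a map $\pi_d\colon N_d\to UA_d$ sending $(u,a)$ to $ua$. Both are natural in $d$. Form the coend of simplicial sets
$$Z=\int^{d\in\mathcal D}\Lambda_d\times N_d^\otimes .$$
It maps to $(UV)^\otimes$. The formula $(\lambda,x)\mapsto y_d(\lambda)(\pi_dx)$ defines a map $\xi\colon Z\to\mathcal X^\otimes$ over $M^\otimes$.

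An $m$-simplex $\sigma$ of $(UV)^\otimes$ determines a diagram in $\mathcal D$ indexed by a finite forest. A lift of $\sigma$ to $N_d^\otimes$ is a cocone on this diagram with vertex $d$. Equivalently, it is a morphism $d(\sigma)\to d$, where $d(\sigma)$ is the coproduct of the objects at the roots. So $Z$ is the diagonal of the bisimplicial set
$$[m]\mapsto\coprod_\sigma\Lambda_{d(\sigma)}.$$
Each $\Lambda_{d(\sigma)}\to\Delta^0$ is a categorical equivalence, and the diagonal preserves levelwise categorical equivalences. Hence $Z\to(UV)^\otimes$ is a categorical equivalence.

Factor this map as a monomorphism $Z\to Z'$ followed by a trivial Kan fibration. The small object argument keeps the set of simplices over any given simplex small. The monomorphism is a categorical equivalence, so $\xi$ extends to $Z'$ over $M^\otimes$. Define $\gamma$ to be the composite of $\xi$ with a section $(UV)^\otimes\to Z'$.

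For a simplicial set $x$ over $(UV)^\otimes$, its lifts to $Z'$ form a contractible Kan complex $\mathrm{Lift}(x)$. A lift $\tilde x$ of $x$ to $N_d^\otimes$ gives a map $\Lambda_d\to\mathrm{Lift}(x)$. Therefore
$$\gamma x\simeq y_d(\lambda)\,\pi_d\,\tilde x\quad\text{for every }\lambda\in\Lambda_d.\tag{1}$$
Apply this to a single edge $\sigma$, with $d=d(\sigma)$. It shows that $\gamma$ preserves inert edges and takes tautological operations to cocartesian edges. So $\gamma$ is a monoidal functor. It also shows that $\gamma$ inverts each morphism $(u,\mathrm{id})\colon(d,a)\to(e,ua)$.

*Existence and uniqueness of strict algebras.* Call two $O$-algebras in $V$ *connected* if a zigzag in $w\mathrm{Alg}_O(V)$ joins them. I claim that $\gamma$ induces a bijection from connected classes to $\pi_0\mathrm{Alg}_O(\mathcal X)^\simeq$.

Each $d\in\mathcal D$ has a canonical algebra $x_d\colon O_d\to UA_d\to UV$. By (1), $\gamma x_d$ is equivalent to the restriction of $y_d(\lambda)$. Taking $d=r(O,\Delta^0,y)$ for a vertex $y$ of $Y(O)$ and using Lemma 2 proves surjectivity.

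Suppose that $O_d=O_e=O$ and $\gamma x_d\simeq\gamma x_e$. Since $y_d$ and $y_e$ are fibrations meeting the same component, their images share a vertex $y$. This gives a zigzag
$$d\leftarrow rd\to r(O,\Delta^0,y)\leftarrow re\to e$$
over the identity of $K(O)$. So $x_d$ and $x_e$ are connected.

It remains to connect an arbitrary $x\colon O\to UV$ to some $x_d$. The argument is a version of Grothendieck's comparison of a diagram with its comma categories. For a small multicategory $Q$ over $UV$ put
$$\langle Q\rangle=\big(Q,\ \mathrm{Lift}(Q^\otimes)\times_{\mathrm{Alg}_Q(\mathcal X)^\simeq}Y(Q),\ \mathrm{pr}_2\big).$$
Here $\mathrm{Lift}(Q^\otimes)$ maps to $\mathrm{Alg}_Q(\mathcal X)^\simeq$ by $\xi$. By Lemma 2, $\langle Q\rangle$ is an object of $\mathcal D'$. It is functorial in $Q$.

Choose a small full subcategory $J\subset\mathcal D$ containing the first coordinates of all the colours $x(o)$. Let $N\subset UV$ be the full part over $J$. For $j\in J$, let $N'_j\subset N_j$ be the preimage of $N$. The strict functor $K(N'_j)\to A_j$ adjoint to $\pi_j$, together with the map $\Lambda_j\to\mathrm{Lift}({N'_j}^\otimes)$, defines a morphism $\langle N'_j\rangle\to j$. So there are morphisms in $\mathcal D$, natural in $j\in J$,
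$$j\longleftarrow r\langle N'_j\rangle\longrightarrow r\langle N\rangle .$$

Define an $N$-algebra $x'$ in $V$ by sending $(j,a)$ to the letter $(\mathrm{id}_j,a)$ in the fibre over $r\langle N'_j\rangle$. An operation $((u_a),\omega)$ of $N$ with output $(j,b)$ is also an operation of $N'_j$ from the colours $(u_a,x_a)$ to $(\mathrm{id}_j,b)$. This defines $x'$ on operations.

The two displayed morphisms give maps of algebras from $x'$ to the inclusion $N\to UV$ and to $x_{r\langle N\rangle}$. Their components have the form $(u,\mathrm{id})$. Restrict them along $x\colon O\to N$. The restriction of $x_{r\langle N\rangle}$ receives a map of the same form from $x_{r\langle O\rangle}$. This proves the claim.

*Conclusion.* Apply the claim to $O\otimes J$, for any small category $J$, and keep the algebras that invert the arrows of $J$. We obtain a bijection
$$\pi_0\mathrm{Fun}(J,w\mathrm{Alg}_O(V))\cong\big[\,|J|,\mathrm{Alg}_O(\mathcal X)^\simeq\big].$$
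Taking $J$ to be a point shows that the map in (b) is bijective on components. Taking $|J|\simeq\mathrm{Alg}_O(\mathcal X)^\simeq$ gives it a homotopy section. Every map from a sphere to the nerve of a category is freely homotopic to a functor on the face poset of a triangulation. So the bijection also gives injectivity on homotopy groups. This proves (b).

Now apply (b) to each $O\otimes[m]$. It says that the Rezk nerve of $(\mathrm{Alg}_O(V),w)$ is levelwise equivalent to the complete Segal space of $\mathrm{Alg}_O(\mathcal X)$. The Rezk nerve represents the localization [MG], which proves (a). ∎

## 5 The first two deloopings

**Theorem 2.** *Let $f\colon H\to X$ be a map of $E_k$-spaces, with $H$ grouplike. There is a strict $k$-fold monoidal category $V$ such that:*

(a) *$|V|\simeq X$ as $E_k$-spaces;*

(b) *$|V\text{-Cat}^+|\simeq BH$, and these equivalences identify $\beta$ with $Bf$;*

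(c) *if $k\ge2$, then $\beta\colon|V\text{-}2\text{-Cat}^+|\to B|V\text{-Cat}^+|$ is an equivalence.*

**Example 3.** Let $f$ be the identity of a $k$-fold loop space $X$, with $k\ge2$. Then
$$X\simeq|V|\simeq\Omega|V\text{-Cat}^+|\simeq\Omega^2|V\text{-}2\text{-Cat}^+|.$$

**Example 4.** Let $H$ be a point. Then the same $X$ is the nerve of a $V$ for which $V\text{-Cat}^+$ is contractible.

Theorem 1 reduces the problem to finding the homotopy types of the multicategories that describe $V$-categories and $V$-2-categories. The next three lemmas do this.

Let $P$ be a planar multicategory, $T$ the free $P$-algebra monad on sets, and $1$ the terminal algebra. Let $\mu$ be left adjoint to the functor that regards a monoid as a $P$-algebra. Then $\mu(TQ)$ is the free monoid on $Q$. The standard resolution $T^{\bullet+1}1\to1$ is a weak equivalence in each colour.

A chain of $n$ morphisms in $K_1(P)$ that ends at a single letter is an element of $T^n1$. So, up to reversing the order of vertices, the nerve of $K_1(P)$ is the simplicial monoid $\mu(T^{\bullet+1}1)$. Hence
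$$B|K_1(P)|\simeq\operatorname*{hocolim}_n B\mu(T^{n+1}1).\tag{2}$$

Let $C$ be a subcategory of $E$ containing all the objects. Define a planar multicategory $P(E,C)$ whose colours are the arrows of $E$. An operation $(\alpha_1,\dots,\alpha_t)\to\alpha$ is a tuple of *whiskers* $u_0,\dots,u_t$ in $C$ with $\alpha=u_0\alpha_1u_1\cdots\alpha_tu_t$.

**Lemma 3.** *There is a natural equivalence $B|K_1P(E,C)|\simeq|E|/|C|$, under which the letter $\alpha$ corresponds to the edge $\alpha$.*

*Proof.* A $P(E,C)$-algebra in sets is a category $A$ with identity-on-objects functors $C\to A\to E$ whose composite is the inclusion. There is a natural map $|A|/|C|\to B\mu(A)$.

A free algebra is obtained by freely adjoining arrows to $C$. Up to homotopy, this attaches one edge to $|C|$ for each arrow [DK, Sections 2–3]. So the natural map is an equivalence for free algebras. The standard resolution is a weak equivalence on homs, so its classifying space is $|E|$. Now apply (2). ∎

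Now let $C$ be any small category. A *cell* is a pair $(g,h)$ of parallel arrows. A *bimodule* is a set $Q$ over the set of cells, with commuting left and right actions of $C$ covering $(g,h)\mapsto(ugv,uhv)$. There are two products of bimodules.

- $Q\otimes_1Q'$ consists of the pairs lying over cells $(g,h),(h,l)$, placed over $(g,l)$, with the diagonal actions.
- $Q\otimes_2Q'$ consists of the horizontally composable pairs, modulo $(qu,q')=(q,uq')$.

The cells $(g,g)$ form a unit for both. Regrouping gives maps
$$(Q_1\otimes_1Q_3)\otimes_2(Q_2\otimes_1Q_4)\to(Q_1\otimes_2Q_2)\otimes_1(Q_3\otimes_2Q_4),$$
which make the opposite of the category of bimodules 2-fold monoidal. This is an instance of the normalization of duoidal categories in [GL].

**Definition 5.** Let $O^2_C$ be the full submulticategory of this opposite category on the free bimodules $F\alpha$, one for each cell $\alpha$. An operation of shape $p$ from $\alpha_1,\dots,\alpha_r$ to $\alpha$ is thus an element of $p(F\alpha_1,\dots,F\alpha_r)$ over $\alpha$. The construction is functorial in $C$.

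The $O^2_C$-algebras in $V$ are exactly the $(V\text{-Cat})$-categories whose underlying category of objects and 1-cells is $C$.

To see this, let $R$ be such a $V$-2-category. For $v\in V$, the sets $Q_v(\alpha)=V(v,R(\alpha))$ form a bimodule under whiskering. The two compositions of $R$ give associative and unital maps $Q_v\otimes_iQ_{v'}\to Q_{v\otimes_iv'}$. These commute with interchange because horizontal composition is a $V$-functor. Evaluating an element of $p(F\alpha_1,\dots,F\alpha_r)$ on the identities of the $R(\alpha_a)$ therefore defines an algebra structure. Conversely, an algebra supplies the two compositions and the units. By induction on the shape, these generate all operations, so the two constructions are inverse.

Call a $\otimes_2$-product of letters a *row*, and a $\otimes_1$-product of rows a *stack*. Stacks are the shapes of Milgram's model for double loop spaces; see [BFSV].

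**Lemma 4.** *For any 2-fold multicategory $O$, the inclusion of the full subcategory of stacks in $K_2(O)$ is a weak equivalence.*

*Proof.* First fix a shape $p\in M_2(r)$. A stack $q\le p$ is determined by the weak order in which it arranges the variables into rows. The only condition is that $a$ strictly precedes $b$ whenever $p|_{\{a,b\}}=a\otimes_1b$. So these stacks correspond to the faces of the braid arrangement that lie in a nonempty open convex cone. They form a contractible poset.

Now consider, for either category in the statement, the category of chains $c_0\to\dots\to c_n$. Take as morphisms the ladders whose rungs are bijective on letters and have identity operations. By the swallowing lemma [W, Lemma 1.6.5], it suffices to compare these two categories for each $n$.

Both are fibred over the groupoid of chains $S_0\to\dots\to S_n$ of coloured finite sets, so fix such a chain. The fibre is a poset. An element consists of shapes $q_i$ on $S_i$, together with an operation $\omega_a$ for each $a\in S_1\sqcup\dots\sqcup S_n$, forming morphisms of $K_2(O)$. In one case the $q_i$ are arbitrary, and in the other they are stacks.

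Map both posets to the poset of all tuples $(q_n,(\omega_a))$, with no restriction on shapes. The comma poset over $(q',(\omega'_a))$ consists of the sequences $(q_0,\dots,q_n)$ such that
$$q_n\le q',\qquad q_{i-1}\le q_i\big((\text{shape of }\omega'_a)_{a\in S_i}\big).$$
Forget $q_0$, then $q_1$, and so on. Each step is an opfibration. Its fibres are the posets of shapes, or of stacks, below a given shape, and these are contractible. So both posets map by weak equivalences to the same poset. ∎

Let $C_n$ have the objects of $C$, and as arrows the $(n+1)$-tuples of parallel arrows of $C$. It contains $C$ diagonally. Put $|C_\bullet|=\operatorname{hocolim}_n|C_n|$.

**Lemma 5.** *With the bar construction formed using $\otimes_1$, there is an equivalence, natural in $C$,*
$$B|K_2(O_C^2)|\simeq\Omega\big(|C_\bullet|/|C|\big).$$

*Proof.* Put $L_n=K_1P(C_n,C)$. Then $L_n=L_1\times_{L_0}\dots\times_{L_0}L_1$, so $L_\bullet$ is the nerve of a double category. The empty word is initial in $L_0$. Thus $|L_\bullet|$ is a connected monoid under concatenation, and Lemma 3 gives
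$$|L_\bullet|\simeq\Omega(|C_\bullet|/|C|).$$

The category $L_1$ is the full subcategory of rows in $K_2(O^2_C)$. The long edge functor $L_n\to L_1$ is a discrete opfibration, since whiskers for the long edge can be applied to the whole tuple.

Let $P$ be the planar multicategory of rows, including the empty row. Its operations are the morphisms $\rho_1\otimes_1\dots\otimes_1\rho_n\to\sigma$. By Definition 5, such a morphism factors each letter of $\sigma$ vertically into $n$ cells. It then expresses the $i$th cells as whiskered composites of consecutive letters of $\rho_i$. In other words, an operation consists of

- an object $\tau\in L_n$ with long edge $\sigma$;
- morphisms in $L_1$ from each $\rho_i$ to the $i$th edge of $\tau$.

A morphism between stacks sends each row into a single row, monotonically. Hence the stacks form the full subcategory of $K_1(P)$ on the words without empty rows. It is coreflective, by deletion of empty rows. By Lemma 4, the monoidal functor $K_1(P)\to K_2(O_C^2)$ is a weak equivalence. It remains to show that $B|K_1(P)|\simeq|L_\bullet|$.

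By the description of operations, a $P$-algebra $A$ in sets is a functor $L_1\to\mathrm{Set}$ with associative and unital products, indexed by $\tau\in L_n$ and natural in $\tau$. It therefore determines a double category $\mathbb A$ over $L_\bullet$. Here $\mathbb A_0=L_0$, and $\mathbb A_1$ is the category of elements of $A$. The terminal algebra gives $L_\bullet$. There is a natural map
$$|\mathbb A|/|L_0|\to B\mu(A).$$

Suppose $A$ is free on generators with colours $\rho_q$. Then $\mathbb A$ is the free category, internal to Cat, on the graph
$$\coprod_q(\rho_q\!\downarrow\!L_1)\rightrightarrows L_0 .$$
Take nerves in the internal direction. In each degree we get a free category, whose classifying space is its generating graph. Each $\rho_q\!\downarrow\!L_1$ is contractible, so $|\mathbb A|/|L_0|$ is a wedge of circles indexed by the generators. The natural map is thus an equivalence for free algebras.

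In each degree of the same nerve, the standard resolution is a weak equivalence on homs. Formula (2) now gives
$$B|K_1(P)|\simeq|L_\bullet|/|L_0|\simeq|L_\bullet|.\qquad∎$$

*Proof of Theorem 2.* Write $H(O)$ for the space $\mathrm{Alg}_O(H)$.

*Choice of $V$.* Represent $f$ by a strict map of simplicial algebras over the nerve of $M$. Then $H\sqcup(X\times\{1,2,\dots\})$ is an algebra graded by $\mathbb N$. An operation adds degrees and, when the sum is positive, first applies $f$ to the inputs of degree zero. Give each element of degree $i$ one arrow to its image in each degree $j\ge i$. This internal category presents an $E_k$-monoidal $\infty$-category $\mathcal X$. Its degree zero part is $H$, and
$$|\mathcal X|\simeq\operatorname{hocolim}(H\to X\to X\to\cdots)\simeq X$$
by the monoidal functor that forgets degrees.

Take $V$ from Theorem 1. Localization preserves classifying spaces, so (a) holds. Let $V_0\subset V$ be the full subcategory of degree zero. All its morphisms are inverted by $\gamma$. So Theorem 1(b) gives
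$$|\mathrm{Alg}_O(V_0)|\simeq H(O)\quad\text{naturally in }O.\tag{3}$$
In particular, $|V_0|\to|V|$ is equivalent to $f$.

The degrees of the hom-objects of a $V$-category satisfy $n(s,t)+n(t,u)\le n(s,u)$. This forces first $n(s,s)=0$ and then $n(s,t)=0$. Hence $V\text{-Cat}^+=V_0\text{-Cat}^+$. By naturality of $\beta$, it suffices to show that $\beta$ is an equivalence for $V_0$ and for $W=V_0\text{-Cat}^+$.

*The first delooping.* For a nonempty set $S$, the multicategory $O_S$ is $P(E,C)$, where $E$ is the chaotic groupoid on $S$ and $C$ is discrete. Since $H$ is grouplike, Lemmas 2 and 3 give
$$H(O_S)\simeq\mathrm{Map}_*(|E|/S,\ BH).$$
As $|E|$ is contractible, evaluation on the edges of any spanning tree of $E$ is an equivalence from $H(O_S)$ to a power of $H$. By (3), the spine functors for $V_0$ are weak equivalences. Lemma 1 now proves (b).

*The second delooping.* Fix $m$. We must show that the spine functor $W\text{-Cat}_{\overline m}\to W^m$ is a weak equivalence.

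Its source is fibred over the categories $C$ with object set $\overline m$ and nonempty homs. The fibre over $C$ is $\mathrm{Alg}_{O^2_C}(V_0)$. The free category functor $F$, from graphs with nonempty edge sets $G_{xy}$, has a right adjoint. Using this, the cofinality in Lemma 1, and (3), we identify the spine map with
$$\operatorname*{hocolim}_G H(O^2_{FG})\longrightarrow\operatorname*{hocolim}_G\prod_{i=1}^mH(O_{G_{i-1,i}}).\tag{4}$$
Here each $G_{xy}$ ranges independently over $\Delta^{\mathrm{op}}$.

Let $G^0\subset G$ consist of the edges from $i-1$ to $i$, for all $i$. Choose one such edge $t_i$ for each $i$. For $x\le y$, write $t_{xy}$ for the resulting path from $x$ to $y$. To each other edge $e\colon x\to y$ assign the cell
$$\alpha_e=(t_{xy},e)\ \text{ if }x\le y,\qquad \alpha_e=(1_y,\ t_{yx}e)\ \text{ if }x>y.$$
I claim that, whenever $G^0\subset G'\subset G$, evaluation at these cells is an equivalence
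$$H(O^2_{FG'})\simeq\prod_{e\in G'\setminus\{t_1,\dots,t_m\}}H.\tag{5}$$

Let $C'$ be a disjoint union of copies of the category $\bullet\rightrightarrows\bullet$, one for each $e$. The cells $\alpha_e$ define a functor $C'\to C=FG'$.

The space $|C_\bullet|$ is the classifying space of the preorder of reachability in $G'$. It is contractible, since $0$ is a least element. Also $|C|\simeq|G'|$, and the loops $\alpha_e$ form a basis of $H_1(G')$. So
$$|C'_\bullet|/|C'|\to|C_\bullet|/|C|$$
is a homology equivalence between wedges of 2-spheres, hence an equivalence. By Lemma 5, the $E_2$-map $|K_2(O^2_{C'})|\to|K_2(O^2_C)|$ is an equivalence after group completion. Lemma 2, with $k=2$, gives $H(O^2_C)\simeq H(O^2_{C'})$.

An $O^2_{C'}$-algebra in $V_0$ restricts to one two-object $V_0$-category for each $e$. This restriction has a left adjoint, which puts the unit category at each endomorphism hom. By (3) and the first delooping, $H(O^2_{C'})$ is therefore the product in (5). This proves the claim.

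Two consequences follow from (5). First, the map
$$H(O^2_{FG^0})\to\prod_iH(O_{G_{i-1,i}})$$
is an equivalence, by the spanning tree description above. Second, $H(O^2_{FG})$ is the fibre product over $H(O^2_{FG^0})$ of the spaces $H(O^2_{F(G^0\cup e)})$, for $e\notin G^0$. Each of these maps to $H(O^2_{FG^0})$ with nonempty fibres.

So in each variable $G_{xy}$ with $y\ne x+1$, the source of (4) is the Čech nerve of a map that is surjective on components. Realizing in these variables gives $H(O^2_{FG^0})$. Hence (4) is an equivalence, and Lemma 1 proves (c). ∎

Forcey treats $V\text{-Cat}$ as a 2-category, and suggests using the nerves of Street and Duskin. Parts (a) and (b) of Theorem 2 also hold in that interpretation.

**Proposition 1.** *The category $V$ of Theorem 2 has a full $k$-fold monoidal subcategory $V^\circ$ that also satisfies* (a) *and* (b)*, and for which the ordinary nerve of $V^\circ\text{-Cat}^+$ is equivalent to its Duskin nerve as a 2-category.*

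*Proof.* Let $\mathcal D^\circ\subset\mathcal D$ consist of the $d$ for which $O_d$ is a finite disjoint union of multicategories $O\otimes[m]$, where $O$ is $\mathrm{pt}$ or $O_S$ for a nonempty set $S$. Let $V^\circ$ be the part of $V$ over $\mathcal D^\circ$.

Consider any nonempty category enriched over a product that is a coproduct. The associativity and unit laws make the components of its compositions into a functor on the chaotic groupoid of pairs of objects. In particular, those components are invertible.

Apply this observation to $V\to\mathcal D$. For $O$ as above, $\mathrm{Alg}_O(V)$ is equivalent to the Grothendieck construction of $d\mapsto\mathrm{Alg}_O(A_d)$. Its classifying space is thus the realization over $m$ of the categories of pairs
$$\big(d,\ u\colon K(O\otimes[m])\to A_d\big).$$
The functor $(d,u)\mapsto r(O\otimes[m],\Lambda_d,u^*y_d)$ deforms this category onto its subcategory where $O_d=O\otimes[m]$ and $u$ is the identity. That subcategory is the same for $\mathcal D^\circ$ as for $\mathcal D$. So $\mathrm{Alg}_O(V^\circ)\to\mathrm{Alg}_O(V)$ is a weak equivalence, which gives (a) and (b).

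An object of $V^\circ$ receives at most one morphism from $I$. It receives one exactly when all its letters are diagonal colours $((s,s),i)$.

Let $A$ be a $V^\circ$-category, and suppose there is a morphism $I\to A(a,b)$. Composing with it gives a morphism $A(b,a)\to A(a,a)$. By the observation above, applied to finite sets of letters, this morphism is bijective on letters. So it consists of unary operations, and these do not change the pair $(s,t)$. Hence $A(b,a)$ has only diagonal letters and also receives a morphism from $I$.

It follows that the underlying ordinary category of $A$ is an equivalence relation. The skeletal $V^\circ$-categories therefore form a sub-2-category with only identity 2-cells. Its inclusion is a biequivalence, so it induces an equivalence of Duskin nerves [CCG]. The skeletal objects are also reflective in the ordinary category, since isomorphic functors into a skeletal object are equal. Both nerves are thus equivalent to the nerve of the skeletal objects. ∎

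## 6 The third delooping

Let $k\ge3$, and suppose that $|V|\simeq\Omega^kZ$. Composition with the Hopf map defines a homomorphism
$$h\colon\pi_0|V|=\pi_kZ\longrightarrow\pi_{k+1}Z=\pi_1|V|.$$
It has the usual operadic description. For an object $L$, the class $h[L]$ is the image of the generator of $\pi_1(|M(2)|/\Sigma_2)=\mathbb Z/2$ under $p\mapsto p(L,L)$, translated to the identity component. The objects with $h[L]=0$ form a full $k$-fold monoidal subcategory $V'$.

**Theorem 3.** *For every such $V$ we have $V\text{-}3\text{-Cat}^+=V'\text{-}3\text{-Cat}^+$. The homomorphism*
$$\pi_3|V\text{-}3\text{-Cat}^+|\longrightarrow\pi_0|V|$$
*induced by the three maps $\beta$ takes values in $\ker h$. If $h\neq0$, the three maps cannot all be equivalences.*

**Example 5.** For $Z=S^k$, the homomorphism $h$ is the surjection $\mathbb Z\to\mathbb Z/2$. So no model of $\Omega^kS^k$ is delooped three times by enrichment.

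*Proof of Theorem 3.* This is an Eckmann–Hilton argument, of the kind that limits strict 3-groupoids [S]. Let $R$ be an object of $V\text{-}3\text{-Cat}^+$. For parallel 2-cells $\alpha,\alpha'$, write $[\alpha,\alpha']\in\pi_0|V|$ for the class of their hom-object. These classes add under all three compositions, and $[\alpha,\alpha]=0$.

Fix an object $x$, and let $E$ be the $V$-category of endomorphisms of $1_x$. It has two multiplications with the same unit, given on hom-objects by $\otimes_2$ and $\otimes_3$. The second is a homomorphism for the first. Insert units into this interchange law, in the two possible ways. For $\alpha\in E$ and $L=E(1,\alpha)$, we find that
$$\eta^{23}_{LIIL},\ \eta^{23}_{ILLI}\colon L\otimes_2L\rightrightarrows L\otimes_3L$$
have the same composite with the multiplication $L\otimes_3L\to E(1,\alpha^2)$. Both composites are the first multiplication. So the loop formed by these two arrows is null in $|V|$.

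This loop is the image of the path
$$a\otimes_3b\leftarrow a\otimes_2b\to b\otimes_3a,$$
which joins a point of the simply connected space $|M(2)|$ to its transpose. It therefore represents $h[L]$. Thus $h[1,\alpha]=0$ for all $\alpha\in E$.

Now take arbitrary 2-cells $\alpha,\alpha'\colon g\Rightarrow g'$ between 1-cells from $x$ to $y$. Since all homs are nonempty, we can choose a 1-cell $l\colon y\to x$ and 2-cells $1_x\Rightarrow gl$ and $g'l\Rightarrow1_x$. Whiskering with these turns $\alpha,\alpha'$ into objects $\bar\alpha,\bar\alpha'$ of $E$. Then
$$[\alpha,\alpha']=[\bar\alpha,\bar\alpha']=[1,\bar\alpha']-[1,\bar\alpha]\in\ker h .$$
So every hom-object of $R$ lies in $V'$. The remaining assertions follow from the naturality of $\beta$ for the inclusion $V'\to V$. ∎

## 7 Further questions

Theorem 3 detects only components of $|V|$. I do not know whether every connected $k$-fold loop space has a model that is delooped $k$ times. The proof of Lemma 5 does not extend directly, because it depends on a whiskering by 1-cells being a discrete piece of data.

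Proposition 1 concerns only the first enrichment. I have not computed the Street nerve of the 3-category of $V$-2-categories. The equality in Theorem 3 holds whichever nerve is used.

The categories of Theorem 1 are large and are built by a universal construction. It would be useful to have a criterion for the spine condition of Lemma 1 that could be checked on familiar small categories. One can also ask whether Example 2 extends to enriched $(\infty,2)$-categories over an arbitrary base. Theorem 2(c) is evidence that it does.

## References

[A] K. Arakawa, *Monoidal relative categories model monoidal ∞-categories*, arXiv:2504.20606.

[B] M. Batanin, *The Eckmann–Hilton argument and higher operads*, Adv. Math. 217 (2008).

[BFSV] C. Balteanu, Z. Fiedorowicz, R. Schwänzl, R. Vogt, *Iterated monoidal categories*, Adv. Math. 176 (2003).

[CCG] P. Carrasco, A. Cegarra, A. Garzón, *Nerves and classifying spaces for bicategories*, Algebr. Geom. Topol. 10 (2010).

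[DK] W. Dwyer, D. Kan, *Simplicial localizations of categories*, J. Pure Appl. Algebra 17 (1980).

[F] S. Forcey, *Enrichment over iterated monoidal categories*, Algebr. Geom. Topol. 4 (2004), 95–119.

[FSV] Z. Fiedorowicz, M. Stelzer, R. Vogt, *Homotopy colimits of algebras over Cat-operads and iterated loop spaces*, Adv. Math. 248 (2013).

[GH] D. Gepner, R. Haugseng, *Enriched ∞-categories via non-symmetric ∞-operads*, Adv. Math. 279 (2015).

[GL] R. Garner, I. López Franco, *Commutativity*, J. Pure Appl. Algebra 220 (2016).

[H] R. Haugseng, *Rectification of enriched ∞-categories*, Algebr. Geom. Topol. 15 (2015).

[Hi] V. Hinich, *Dwyer–Kan localization revisited*, Homology Homotopy Appl. 18 (2016).

[L1] J. Lurie, *(∞,2)-categories and the Goodwillie calculus I*, arXiv:0905.0462.

[L2] J. Lurie, *Higher Algebra*, 2017.

[MG] A. Mazel-Gee, *The universality of the Rezk nerve*, Algebr. Geom. Topol. 19 (2019).

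[MV] J. Moeller, C. Vasilakopoulou, *Monoidal Grothendieck construction*, Theory Appl. Categ. 35 (2020).

[S] C. Simpson, *Homotopy types of strict 3-groupoids*, arXiv:math/9810059.

[SS] C. Schlichtkrull, M. Solberg, *Braided injections and double loop spaces*, Trans. Amer. Math. Soc. 368 (2016).

[T] R. Thomason, *Homotopy colimits in the category of small categories*, Math. Proc. Cambridge Philos. Soc. 85 (1979).

[W] F. Waldhausen, *Algebraic K-theory of spaces*, Lecture Notes in Math. 1126 (1985).
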